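# Negative flag curvature is flexible: almost Euclidean metrics with K < −1 and sharp inequalities without S-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension we construct smooth, complete, reversible Finsler metrics on $\mathbb R^n$ with flag curvature less than $-1$ that are $(1+\varepsilon)$-bi-Lipschitz to the Euclidean metric. We also show that every simple Finsler metric is, on compact subsets of the interior, a uniform limit of metrics with flag curvature less than $-1$. We then determine the best universal constants in the Hardy, Heisenberg–Pauli–Weyl and Caffarelli–Kohn–Nirenberg inequalities on reversible Cartan–Hadamard manifolds, with no assumption on the S-curvature. They are the constants of dimension one. Finally, the reversible Finsler analogue of the Cartan–Hadamard conjecture is false in every dimension, and for surfaces the sharp constant is $2\pi$ instead of $4\pi$.

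## 1. Introduction

Throughout, $n\ge2$, and Finsler metrics are smooth and strongly convex off the zero section. We write $\mathbf K$ for flag curvature, $\mathbf S$ for S-curvature and $F^*$ for the dual norm. A *Cartan–Hadamard manifold* is complete and simply connected with $\mathbf K\le0$.

What does an upper bound on flag curvature imply by itself? The known results fall into three groups.

**Results with additional hypotheses.** If $\mathbf K\le0$ and $\mathbf S\le0$, the Hardy, Heisenberg–Pauli–Weyl (HPW) and Caffarelli–Kohn–Nirenberg (CKN) inequalities hold with their Euclidean constants [HKZ, Z]. The volume comparison and spectral gap theorems of Wu–Xin [WX] also assume bounds on $\mathbf S$. Egloff [E] obtains Gromov hyperbolicity from a negative upper curvature bound together with a uniformity assumption on the norms.

**Irreversible counterexamples.** Kristály, Li and Zhao [KLZ] proved that the three inequalities fail if $\mathbf{Ric}\ge-(n-1)k^2$ and $\mathbf S\ge(n-1)h$ with $h>k\ge0$. Li–Zhao [LZ] weakened this hypothesis. Li–Xu [LX] found thresholds and sharp constants for projectively flat metrics with $\mathbf K=0$. Kristály [K] observed that the Funk metric violates the Sobolev inequality one might expect in nonpositive curvature. The model counterexamples in these papers have infinite reversibility and are not backward complete.

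**Hilbert geometries.** These have $\mathbf K=-1$ when smooth. A plane Hilbert geometry has a spectral gap exactly when it is Gromov hyperbolic [CV]. A Hilbert geometry is bi-Lipschitz to $\mathbb R^n$ exactly when its domain is a polytope [Be, V], and then its norms are neither smooth nor strictly convex.

Our main result is an approximation theorem. A compact Finsler manifold is *simple* if its boundary is strictly convex, any two points are joined by a unique geodesic, and there are no conjugate points. Examples are small balls in any Finsler manifold and round caps smaller than a hemisphere.

**Theorem A.** *Let $0<\varepsilon<1$.*

*(a) There is a complete reversible Finsler metric $F$ on $\mathbb R^n$ with*
$$\mathbf K<-1,\qquad (1-\varepsilon)|v|\le F(x,v)\le(1+\varepsilon)|v|\quad\text{for all }x,v.$$

*(b) If $(M,F)$ is simple and $U\Subset\operatorname{int}M$ is open, there is a Finsler metric $\tilde F$ on $U$ with $\mathbf K<-1$ and $|\tilde F-F|\le\varepsilon F$.*

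The metric in (a) is not Gromov hyperbolic. For both the Busemann–Hausdorff and the Holmes–Thompson measure, it has Euclidean volume growth and no spectral gap. By contrast, for Riemannian Cartan–Hadamard manifolds the bound $\mathbf K\le-1$ is the CAT$(-1)$ condition, which survives uniform limits. Upper bounds on flag curvature behave more like upper bounds on Ricci curvature in Lohkamp's theorem [Lo].

Some inequalities do survive. Let $\mathfrak m$ be the Holmes–Thompson measure and $d_o=d(o,\cdot)$. For $a\ge2$ and $0\le q<2$ put
$$\mathcal C_{a,q}=\inf_{\varphi\in C_0^\infty\setminus\{0\}}\frac{\int F^*(d\varphi)^2\,d\mathfrak m\ \int|\varphi|^{2a-2}d_o^{\,2-2q}\,d\mathfrak m}{\big(\int|\varphi|^a d_o^{-q}\,d\mathfrak m\big)^2}.$$
This is the CKN constant, and $\mathcal C_{2,0}$ is the HPW constant. In the range treated in [HKZ], its Euclidean value is $(n-q)^2/a^2$.

**Theorem B.** *(a) On every reversible Cartan–Hadamard manifold, $\mathcal C_{a,q}\ge(1-q)^2/a^2$ for $q<1$. In particular, HPW holds with constant $1/4$.*

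*(b) For every $\varepsilon>0$ there is a complete reversible metric on $\mathbb R^n$ with $\mathbf K<-1$ such that, with $o=0$:*

- *$\mathcal C_{a,q}\le(1+\varepsilon)(1-q)^2/a^2$ for $q<1$;*
- *$\mathcal C_{a,q}=0$ for $1\le q<2$;*
- *the Hardy inequality $\int F^*(d\varphi)^a\,d\mathfrak m\ge c\int|\varphi|^ad_o^{-a}\,d\mathfrak m$ fails for every $c>0$ and every $1\le a<n$.*

For reversible metrics the Busemann–Hausdorff measure is comparable to $\mathfrak m$ with dimensional constants, by John's theorem. So the same inequalities hold or fail for it.

The Riemannian Cartan–Hadamard conjecture asserts the Euclidean isoperimetric inequality. It is due to Weil, Kleiner and Croke in dimensions 2, 3 and 4. Recent preprints give proofs up to dimension 9 [CGW] and in all dimensions [O, ADNR].

**Theorem C.** *(a) For every $n$, there are complete reversible metrics on $\mathbb R^n$ with $\mathbf K<-1$ containing smooth domains whose ratio $\mathrm{area}^n/\mathrm{vol}^{n-1}$ is arbitrarily close to that of the round hemisphere. This is smaller than the Euclidean ratio. Either standard volume may be used, with the corresponding area or Minkowski content.*

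*(b) On a reversible Cartan–Hadamard surface, every bounded smooth domain satisfies $\mathrm{length}(\partial\Omega)^2\ge2\pi\,\mathfrak m(\Omega)$. The constant $2\pi$ is sharp.*

The lower bounds in Theorems B and C are short applications of integral geometry. Their sharpness rests on the approximation theorem. We do not claim that $\tilde F$ in Theorem A(b) can be chosen reversible. We also leave open whether an isoperimetric inequality with some dimensional constant holds for $n\ge3$.

**Method.** We encode metrics by enveloping functions, following Burago–Ivanov [BI], and corrugate these functions in the spirit of Nash and Gromov [G]. Flag curvature is governed by a curve of positive quadratic forms along each geodesic. Such a curve is approximately a sum of rank-one forms with Gaussian coefficients. We concentrate each summand on thin walls in the sphere of directions. If the walls are in general position, the summands present at any point are linearly independent, and this will force negative curvature.

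## 2. Enveloping functions and curvature

Let $\Sigma\subset\mathbb R^n$ be the unit sphere, with metric $I$ and covariant derivative $\nabla$. For a smooth function $b(x,\theta)$ on $M^n\times\Sigma$, put
$$p=\nabla b,\qquad B=\nabla^2b.$$
These derivatives are in $\theta$. The differential in $x$ is written $d_x$. We call $b$ an *enveloping function* if the following hold.

- **(E1)** For each $\theta$, the map $(b,p):M\to\mathbb R\times T_\theta\Sigma$ is a local diffeomorphism.
- **(E2)** If $X=X_\theta$ is the vector field on $M$ with $Xb=1$ and $Xp=0$, then $G:=-XB$ is positive definite.
- **(E3)** For each $x$, the map $\theta\mapsto d_xb\in T_x^*M\setminus\{0\}$ has degree $\pm1$.

For a curve $G(t)$ of positive definite forms, put
$$Q_t(G)=\tfrac32G'G^{-1}G'-G''.$$

**Lemma 1.** *A function $b$ is enveloping if and only if the maps $\theta\mapsto d_xb$ are diffeomorphisms onto the unit cospheres of a Finsler metric $F$. In that case*
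$$F(v)=\max_\theta d_xb(v).\tag{1}$$
*Every unit vector is of the form $X_\theta(x)$. The flag curvatures with pole $X$ are the numbers $-Q_t(G)(y,y)/2G(y,y)$, $y\ne0$, where $\partial_t=X$.*

*Proof.* Fix $x$ and write $\Xi(\theta)=d_xb$. Condition (E1) says that $\Xi,\partial_1\Xi,\dots,\partial_{n-1}\Xi$ is a basis. Together with (E3), it says that $\Xi$ is an embedded star-shaped hypersurface transverse to the rays. Since $\Xi(X)=1$ and $\partial_i\Xi(X)=0$, its second fundamental form is $G=-(\nabla^2\Xi)(X)$. So (E2) is strong convexity. This proves the equivalence and (1), and shows that $X$ is the Legendre transform of $\Xi(\theta)$.

Now fix $\theta$. Since $F^*(d_xb)=1$, the field $X$ is geodesic. Hence the flag curvatures with pole $X$ are the sectional curvatures of the Riemannian metric $g_X$ on planes containing $X$ [S, §6.2]. Differentiating $F^*(\Xi)^2=1$ once and twice in $\theta$ gives
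$$g_X^{-1}(\Xi,\partial_i\Xi)=0,\qquad g_X^{-1}(\partial_i\Xi,\partial_j\Xi)=G_{ij}.$$
Thus, in the coordinates $(t,p)=(b,p)$, we have $g_X=dt^2+h(dp,dp)$ with $h=G^{-1}$. The radial curvature form of such a metric is
$$-\tfrac12h''+\tfrac14h'h^{-1}h'=-\tfrac12\,h\,Q_t(G)\,h.\qquad\square$$

If $b$ is odd in $\theta$, then $F$ is reversible by (1).

Put $s=\tanh t$ and $G=(1-s^2)\Gamma$, so that $\Gamma=-\partial_sB$ at fixed $(\theta,p)$. The chain rule gives $Q_t(G)=2G+(1-s^2)^3Q_s(\Gamma)$. Therefore
$$\mathbf K<-1\iff Q_s(\Gamma)>0.\tag{2}$$

A *Gaussian* will mean a function $c\,e^{-\kappa(s-s_0)^2}$ with $c>0$ and $\kappa\ge1$. It matters that the tolerance in the next lemma does not depend on the Gaussians.

**Lemma 2.** *Let $\hat\Gamma(s)$ be diagonal in a fixed basis, with Gaussian entries. Suppose symmetric forms $\Gamma_0,\Gamma_1,\Gamma_2$ satisfy, at some $s$,*
$$\pm(\Gamma_l-\partial_s^l\hat\Gamma)\le\tfrac18\hat\Gamma\qquad(l=0,1,2).$$
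*Then $\Gamma_0>0$ and $\frac32\Gamma_1\Gamma_0^{-1}\Gamma_1-\Gamma_2>0$.*

*Proof.* Rescale the basis so that $\hat\Gamma=I$ at this $s$, and put $\Delta=\hat\Gamma'$. Then $\hat\Gamma''\le\Delta^2-2I$ and $\Gamma_0^{-1}\ge\frac89I$. Using $|v+v'|^2\ge\frac34|v|^2-3|v'|^2$, we get for a unit vector $y$
$$\tfrac32\langle\Gamma_0^{-1}\Gamma_1y,\Gamma_1y\rangle\ge\tfrac43|\Gamma_1y|^2\ge|\Delta y|^2-\tfrac1{16}.$$
On the other hand, $\Gamma_2(y,y)\le|\Delta y|^2-2+\frac18$. $\square$

## 3. The approximation theorem

Write $\gamma=(\theta,p)$ for points of $T\Sigma$, and let $Z=T\Sigma\times[-1,1]$. An enveloping function gives a local diffeomorphism
$$J:M\times\Sigma\to Z,\qquad J=(\theta,\nabla b,\tanh b).$$
When $J$ is injective, we regard $B$ and $\Gamma$ as functions of $(\gamma,s)$. We call $b$ *tame* if:

- $b$ is odd in $\theta$;
- $J$ is a diffeomorphism onto $T\Sigma\times(-1,1)$;
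- $B$ extends smoothly to $Z$, with $\Gamma=-\partial_sB>0$ on all of $Z$.

**Theorem 3.** *Let $b$ be an enveloping function of $F$, and let $0<\varepsilon<1$.*

*(I) If $b$ is tame, there is a reversible metric $\tilde F$ on $M$ with $\mathbf K<-1$ and $|\tilde F-F|\le\varepsilon F$.*

*(II) If $J$ is injective and $U\Subset M$ is open, there is a metric $\tilde F$ on $U$ with $\mathbf K<-1$ and $|\tilde F-F|\le\varepsilon F$.*

*Proof.* We treat both cases together. In case (II), extend $B$ and $\Gamma$ from a neighbourhood of the compact set $J(\bar U\times\Sigma)$ to smooth fields on $Z$ with $\Gamma>0$. The relation $\Gamma=-\partial_sB$ is then used only near this compact set.

In case (I), put $\iota(\theta,p,s)=(-\theta,p,-s)$, viewing $p$ as a vector in $\mathbb R^n$. Then $J(x,-\theta)=\iota J(x,\theta)$ and $\Gamma\circ\iota=\Gamma$. We also write $\iota$ for the induced map of $T\Sigma$.

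### Step 1. Decomposition into rank-one Gaussians

Let $g_0(s)=e^{-s^2}$. If $g$ is a Gaussian and $0\le z\le1$, then $g^{[z]}:=g_0^{1-z}g^z$ is a Gaussian. Fix a smooth $\beta:\mathbb R\to[0,1]$ supported in $[-\frac12,\frac12]$ with $\beta(0)=1$. A *bump* is a smooth function $\rho$ of integral one that is positive on $(-1,1)$ and zero elsewhere. As $\rho$ concentrates at $0$, the function
$$\bar g=\int\rho(u)\,g^{[\beta(u)]}\,du$$
tends to $g$ in $C^2[-1,1]$.

Choose a smooth $\eta>0$ on $T\Sigma$ with $\Gamma-\eta g_0I>0$, and let $P=3(40n+4)$. We claim there is a decomposition
$$\Gamma=\eta g_0I+\sum_{i\ge1}\zeta_i(\gamma)^P\,\bar g_i(s)\,\xi_i^2+E,\qquad|\partial_s^lE|\le\frac{\eta}{100}\quad(l=0,1,2).\tag{3}$$
Here the $\zeta_i:T\Sigma\to[0,1]$ are smooth, their supports are compact and locally finite, and the sets $\{\zeta_i>0\}$ cover $T\Sigma$. Each $\bar g_i$ comes from a Gaussian $g_i$ and a bump $\rho_i$. Finally, $\xi_i=\nabla\langle v_i,\theta\rangle$ for a unit vector $v_i\in\mathbb R^n$, and $\xi_i^2=\xi_i\otimes\xi_i$.

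To prove this, fix $\gamma$. Extend $s\mapsto\Gamma-\eta g_0I$ to a smooth, compactly supported, positive semidefinite curve on $\mathbb R$. Convolve it with a narrow Gaussian, replace the integral by a Riemann sum, and diagonalize the matrix coefficients. This approximates the curve in $C^2[-1,1]$ by finite sums $\sum g_i\xi_i^2$, and hence by finite sums $\sum\bar g_i\xi_i^2$. An error smaller than $\eta/100$ persists near $\gamma$.

Now glue these local approximations by a partition of unity. Its members can be taken to be $P$-th powers of smooth functions, by normalizing cutoffs $\zeta$ as $\zeta/(\sum\zeta^P)^{1/P}$. This gives (3).

In case (I), take $\eta$ invariant under $\iota$, take each support disjoint from its $\iota$-image, and average (3) with its pullback by $\iota$. The indices then come in pairs $i,i^*$ with
$$\zeta_{i^*}=\zeta_i\circ\iota,\qquad v_{i^*}=-v_i,\qquad g_{i^*}(s)=g_i(-s),\qquad\rho_{i^*}=\rho_i.$$

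**Convention.** In the rest of this proof, $C$ denotes a locally bounded positive function on $T\Sigma$ that depends only on the data chosen so far. It may change from line to line, and $O(\cdot)$ has the corresponding meaning.

### Step 2. Scales

Let $\lambda=\sum c_i\zeta_i$ with $0<c_i\le1$, and $c_{i^*}=c_i$ in case (I). The derivatives of $\lambda$ up to order 5 are $O(1)$, whatever the $c_i$ are. By choosing the $c_i$ small, we can make $\lambda$ smaller than any prescribed positive continuous function. We take $\lambda\le1/100$, and so small that each of the finitely many quantities $C\lambda$ below is everywhere as small as required.

Fix a smooth $\psi\ge0$, compactly supported in $(\frac12,2)$, with $\sum_{k\in\mathbb Z}\psi(2^ky)^P=1$ for $y>0$. For $j=(i,k)$ put
$$\lambda_j=2^{-k},\qquad\phi_j=\big(\zeta_i\,\psi(\lambda/\lambda_j)\big)^P,\qquad N_j=\lambda_j^{-20},\qquad\delta_j=\lambda_j^{40n+4}.$$
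Discard the indices with $\phi_j\equiv0$. The index $j$ inherits $v_j,\xi_j,g_j,\rho_j,\bar g_j$ from $i$, and in case (I) we put $j^*=(i^*,k)$.

The family $\{\phi_j\}$ is locally finite, $O(1)$ of its supports contain any given point, and $\sum_k\phi_{(i,k)}=\zeta_i^P$. On $\operatorname{supp}\phi_j$ we have $\lambda/2<\lambda_j<2\lambda$.

Derivatives of $\phi_j$ of order $l\le5$ are $O(\lambda^{-l})$. Since $\phi_j$ is a $P$-th power, for $l\le3$ we also have
$$|\partial^l\phi_j|\le C\lambda^{-l}\phi_j^{1-3/P}\le C\lambda^{-l-1}(\phi_j+\delta_j).\tag{4}$$
The last step uses $\phi_j^{1-3/P}\le\delta_j^{-3/P}(\phi_j+\delta_j)$ and $\delta_j^{3/P}=\lambda_j$.

### Step 3. Walls in general position

For shifts $a_j\in[0,1]$, put $y_j(\theta)=N_j\langle v_j,\theta\rangle-a_j$. Call $j$ *active* at $\gamma=(\theta,p)$ if $\gamma\in\operatorname{supp}\phi_j$ and $\operatorname{dist}(y_j(\theta),\mathbb Z)\le\delta_j$.

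We claim that the shifts can be chosen, with $a_{j^*}=a_j$ in case (I), so that at every $\gamma$
$$\Big|\sum_{j\text{ active}}\omega_j\xi_j\Big|\ge\tau|\omega|\quad\text{for all real vectors }\omega,\qquad\tau:=(\lambda/2)^{20n+1}.\tag{5}$$

Choose the shifts uniformly and independently, apart from the pairing. Let $\mathcal I$ be a set of at most $n$ indices whose supports have a common point. It contains no pair $j,j^*$, so its shifts are independent. Put $\lambda_{\mathcal I}=\min_{j\in\mathcal I}\lambda_j$ and $\tau_{\mathcal I}=\lambda_{\mathcal I}^{20n+1}$. Then $\delta_j\le\tau_{\mathcal I}$ for $j\in\mathcal I$.

Call $\mathcal I$ *bad* if there are $\theta\in\Sigma$ and a unit vector $\omega\in\mathbb R^{\mathcal I}$ with
$$\operatorname{dist}(y_j(\theta),\mathbb Z)\le\delta_j\ \ (j\in\mathcal I),\qquad\Big|\sum\omega_j\xi_j(\theta)\Big|\le\tau_{\mathcal I}.$$
Define $L:\mathbb R^n\to\mathbb R^{\mathcal I}$ by $Lx=(\langle v_j,x\rangle)_j$, and let $\mathcal E$ be the image of the unit ball. In a bad configuration, the component of $L^T\omega$ tangent to $\Sigma$ at $\theta$ has length at most $\tau_{\mathcal I}$. Therefore
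$$|\langle\omega,L\theta\rangle|\ge|L^T\omega|-\tau_{\mathcal I}=\max_{\mathcal E}\langle\omega,\cdot\rangle-\tau_{\mathcal I}.$$
So $L\theta$ is within $\tau_{\mathcal I}$ of the boundary $\partial\mathcal E$ in $\mathbb R^{\mathcal I}$. Hence the random lattice $\prod_jN_j^{-1}(\mathbb Z+a_j)$ meets the $(1+\sqrt n)\tau_{\mathcal I}$-neighbourhood of $\partial\mathcal E$.

The set $\mathcal E$ is convex and lies in a ball of radius $\sqrt n$, so this neighbourhood has volume at most $c(n)\tau_{\mathcal I}$. Counting the expected number of lattice points in it gives
$$\Pr(\mathcal I\text{ is bad})\le c(n)\,\tau_{\mathcal I}\prod_{j\in\mathcal I}N_j\le c(n)\lambda_{\mathcal I}.$$

The number of sets $\mathcal I$ containing $(i,k)$ is bounded by a number $M_i$ independent of $k$ and $\lambda$. Summing over $k$ geometrically, the total probability of a bad set is at most
$$4c(n)\sum_iM_i\max_{\operatorname{supp}\zeta_i}\lambda.$$
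By local finiteness, we can take $\lambda$ so small that this is less than one. Fix shifts with no bad set. Any $n$ covectors on $T_\theta\Sigma$ are dependent, so at most $n-1$ indices are active at any point. Thus (5) holds.

### Step 4. The perturbation

Fix a smooth $\chi:\mathbb R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
$$z_j(\gamma,u)=\beta(u)\,\chi(\phi_j/\lambda_j),\qquad A_j(\gamma,s,u)=\rho_j(u)\int_0^sg_j^{[z_j(\gamma,u)]}(s')\,ds',\qquad\bar A_j=\int A_j\,du.$$
Let $W_j(\gamma,s,y)$ be the solution of
$$\partial_y^2W_j=\bar A_j-\delta_j^{-1}\sum_{l\in\mathbb Z}A_j\Big(\gamma,s,\frac{y-l}{\delta_j}\Big)$$
that is 1-periodic in $y$ with mean zero. It exists because the right side has mean zero.

The functions $W_j$ and $\partial_yW_j$ are bounded by the $L^1$ norm of the right side over a period, and this norm involves no negative power of $\delta_j$. The same applies to their $(\gamma,s)$-derivatives. Hence the $(\gamma,s)$-derivatives of order $l\le5$ of $\phi_jW_j$ and $\phi_j\partial_yW_j$, at fixed $y$, are $O(\lambda^{-2l})$.

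Set
$$w=\sum_jN_j^{-2}\phi_j(\gamma)\,W_j\big(\gamma,s,y_j(\theta)\big),\qquad\tilde b=b+w\circ J.$$
The sum is locally finite, so $\tilde b$ is smooth. In case (I) we have $w\circ\iota=-w$, so $\tilde b$ is odd.

By the chain rule, $\nabla(w\circ J)=(Dw)\circ J$, where
$$D=\nabla^{\rm hor}+B\,\partial_p+(1-s^2)\,p\,\partial_s$$
has smooth coefficients on $Z$. Let $\|\cdot\|_l$ denote the pointwise norm of the derivatives in $(p,s)$ of order at most $l$. These derivatives do not act on $y_j$ or $\xi_j$.

Write $u_j=(y_j-l_j)/\delta_j$, where $l_j$ is an integer nearest to $y_j$. Separating the terms in which both derivatives fall on $y_j$, we get
$$D^2w=\sum_j\phi_j\big(\bar A_j-\delta_j^{-1}A_j(\gamma,s,u_j)\big)\xi_j^2+R,\qquad\|w\|_3+\|Dw\|_3+\|R\|_3\le C\lambda^{10}.\tag{6}$$
Indeed, each term being estimated has a factor $N_j^{-1}=O(\lambda^{20})$ and at most five $(\gamma,s)$-derivatives of $\phi_jW_j$ or $\phi_j\partial_yW_j$.

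The quantities attached to $\tilde b$ are
$$\tilde p=p+Dw,\qquad\tilde s=\frac{s+\tanh w}{1+s\tanh w},\qquad\tilde B=B+D^2w.$$
By (6), $\|(\tilde p,\tilde s)-(p,s)\|_3\le C\lambda^{10}$. So $\tilde b$ satisfies (E1). At fixed $\theta$, let $Y$ be the vector field with $Y\tilde p=0$ and $Y\tilde s=1$. Then $\|Y-\partial_s\|_2\le C\lambda^{10}$, and hence for every function $f$
$$|Y^lf-\partial_s^lf|\le C\lambda^{10}\|f\|_3\qquad(l\le3).\tag{7}$$

### Step 5. The new curvature

We must control $\tilde\Gamma=-Y\tilde B$ and its first two $Y$-derivatives. At a fixed $\gamma$, put
$$\alpha_j=\delta_j^{-1}\phi_j\rho_j(u_j),\qquad\hat g_j=g_j^{[z_j(\gamma,u_j)]},\qquad\Gamma_*(s)=\eta g_0I+\sum_j\alpha_j\hat g_j\,\xi_j^2.$$
Only active indices contribute to this sum.

We have $\|B\|_3\le C$ and $\|\phi_j\bar A_j\|_3\le C\lambda^{-6}$. By (4),
$$\|\delta_j^{-1}\phi_jA_j(\cdot,\cdot,u_j)\|_3\le C\lambda^{-7}(\alpha_j+1).$$
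Also $\partial_s\bar A_j=\bar g_j$ unless $\phi_j<2\lambda_j$. So $\phi_j(\partial_s\bar A_j-\bar g_j)$ and its first two $s$-derivatives are $O(\lambda)$. Finally, $I+\sum\alpha_j\xi_j^2\le C\Gamma_*$.

Apply (7) to $B$, to $R$, and to the scalar coefficient of each $\xi_j^2$ in (6). Using (3), we obtain
$$\pm\big(Y^l\tilde\Gamma-\partial_s^l(\Gamma_*+E)\big)\le C\lambda\,\Gamma_*\qquad(l=0,1,2).\tag{8}$$
Since $g_0>1/3$ on $[-1,1]$, (3) also gives $\pm\partial_s^lE\le\frac3{100}\Gamma_*$.

It remains to show that $\Gamma_*$ is nearly diagonal in a basis independent of $s$. Let $\mathcal H$ be the set of active $j$ with $z_j(\gamma,u_j)>0$. The other active indices have $\hat g_j=g_0$. Therefore
$$\Gamma_*=g_0\,\Theta+\sum_{j\in\mathcal H}\alpha_j\hat g_j\xi_j^2,\qquad\Theta=\eta I+\sum_{j\notin\mathcal H}\alpha_j\xi_j^2.$$
For $j\in\mathcal H$ we have $|u_j|\le\frac12$ and $\phi_j\ge\lambda_j$. Thus $\alpha_j\ge\lambda^{-40n-3}/C$, and so
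$$\eta\tau^{-2}\le C\lambda\,\alpha_j\qquad(j\in\mathcal H).\tag{9}$$

Let $V_0=\bigcap_{j\in\mathcal H}\ker\xi_j$, and let $V_1$ be its $\Theta$-orthogonal complement. Given $y\in V_1$, (5) provides a vector $y'$ such that:

- $\xi_j(y')=\xi_j(y)$ for $j\in\mathcal H$;
- $\xi_j(y')=0$ for the other active $j$;
- $|y'|^2\le\tau^{-2}\sum_{\mathcal H}\xi_j(y)^2$.

The vector $y$ minimizes $\Theta$ on $y+V_0$, which contains $y'$. By (9),
$$\Theta(y,y)\le\Theta(y',y')=\eta|y'|^2\le C\lambda\sum_{j\in\mathcal H}\alpha_j\xi_j(y)^2.\tag{10}$$
Define
$$\hat\Gamma=g_0\Theta|_{V_0}\ \oplus\ \sum_{j\in\mathcal H}\alpha_j\hat g_j\xi_j^2|_{V_1}.$$
The $\xi_j$ with $j\in\mathcal H$ form a basis of $V_1^*$. So $\hat\Gamma$ is diagonal in a fixed basis, with Gaussian entries. Since $\Gamma_*-\hat\Gamma=0\oplus g_0\Theta|_{V_1}$, (10) gives $\pm\partial_s^l(\Gamma_*-\hat\Gamma)\le C\lambda\hat\Gamma$ for $l\le2$. Combining this with (8),
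$$\pm(Y^l\tilde\Gamma-\partial_s^l\hat\Gamma)\le\big(\tfrac3{100}+C\lambda\big)\hat\Gamma\le\tfrac18\hat\Gamma.$$
By Lemma 2, $\tilde\Gamma>0$ and $Q_{\tilde s}(\tilde\Gamma)>0$. In particular, $\tilde b$ satisfies (E2).

### Step 6. Closeness

We claim that
$$|d_xb(v)|+|d_xp(v)|\le C\,F(v).\tag{11}$$
In case (II) this follows from compactness.

In case (I), fix $x$ and $v$ with $F(v)=1$, and put $f(\theta)=d_xb(v)$. Then $|f|\le1$ by reversibility, and $\nabla f=d_xp(v)$. The field $\nabla p=B$ is bounded over compact subsets of $T\Sigma$, uniformly in $s$. So $|p|$ increases by at most one on a ball of radius $1/C$ about a given $\theta$.

On this ball, differentiating $\nabla^2b=B(\theta,\nabla b,\tanh b)$ in $x$ gives $|\nabla^2f|\le C(|f|+|\nabla f|)$. Apply Gronwall's inequality and Taylor's formula along the great circle in the direction of $\nabla f(\theta)$. This gives
$$2\ge t|\nabla f(\theta)|-Ct^2\big(1+|\nabla f(\theta)|\big)\qquad(0\le t\le1/C).$$
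Taking $t=1/(2C)$ proves (11).

By (6) and (11), $|d_x\tilde b(v)-d_xb(v)|\le C\lambda^{10}F(v)\le\varepsilon F(v)$. Evaluating on $X$ shows that the segment from $d_xb$ to $d_x\tilde b$ avoids zero, so (E3) holds. Thus $\tilde b$ is an enveloping function. Its metric satisfies $|\tilde F-F|\le\varepsilon F$ by (1), and $\mathbf K<-1$ by (2). $\square$

**Proof of Theorem A(b).** Identify $\partial M$ with $\Sigma$, and put $b(x,\theta)=d(\theta,x)$ for $x\in\operatorname{int}M$, as in [BI]. By simplicity, the direction in which the geodesic from $\theta$ arrives at $x$ depends diffeomorphically on $\theta$. So $b$ is an enveloping function of $F$.

By the first variation formula, $-p$ is the restriction to $T_\theta\partial M$ of the initial unit covector of this geodesic. At most one inward unit covector has a given restriction. So $(\theta,p)$ determines the geodesic, and $b$ determines $x$ on it. Thus $J$ is injective, and Theorem 3(II) applies. $\square$

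## 4. Tame models

The Euclidean enveloping function $\langle x,\theta\rangle$ is not tame. We now approximate the Euclidean metric, and a class of other rotationally symmetric metrics, by metrics with tame enveloping functions.

Let $\mathcal F$ be the set of smooth odd functions $f:\mathbb R\to\mathbb R$ with $f'>0$ such that, for some $c,k>0$,
$$rf'(r)\ge cf(r),\qquad f'(r)\le(2+r)^k\qquad(r\ge0).$$
Such a function satisfies $f(r/2)\le2^{-c}f(r)$, and $f(r)\ge f(1)r^c$ for $r\ge1$.

A *profile* is a smooth function $\sigma(r,u)$ on $(0,\infty)\times\mathbb R$, odd in $u$, with
$$\sigma_u>0,\qquad\sigma_{ur}<0,\qquad\sigma=u/r\ \text{ whenever }r\le1\text{ or }|u|\ge r/2.$$
Let $u(r,\cdot)$ be the inverse of $\sigma(r,\cdot)$. For $x\in\mathbb R^n\setminus\{0\}$, write $r=|x|$, $\hat x=x/r$ and $z=\cos\vartheta=\langle\hat x,\theta\rangle$. Define
$$b(x,\theta)=\int_\vartheta^{\pi/2}f\big(u(r,\sin\vartheta')\big)\,d\vartheta'.\tag{12}$$

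**Lemma 4.** *For $f\in\mathcal F$ and any profile, (12) defines an odd enveloping function on $\mathbb R^n$, and $J$ is a diffeomorphism onto $T\Sigma\times(-1,1)$. The metric is*
$$F(v)=\max_{0\le u\le r}\big[H(r,u)|dr(v)|+f(u)|d\hat x(v)|\big],\qquad H(r,u)=\int_u^r\frac{-\sigma_r}{\sqrt{1-\sigma^2}}\,df.\tag{13}$$

*Proof.* A smooth even function is a smooth function of the square of its argument. So $f(u(r,\sigma))/\sigma=\ell(r,\sigma^2)$ with $\ell$ smooth and positive, and
$$b=\int_0^z\ell(r,1-y^2)\,dy.$$
This is smooth for $x\ne0$ and odd in $\theta$. For $r\le1$ it equals $\int_0^{\langle x,\theta\rangle}f_1(|x|^2-y^2)\,dy$, where $f_1(u^2)=f(u)/u$. So $b$ is also smooth at the origin, where $d_xb=f'(0)\theta$.

From now on let $\sigma=\sin\vartheta$ and $u=u(r,\sigma)$. Differentiating (12) gives
$$b_r=\operatorname{sgn}(z)H(r,u),\qquad b_z=\ell,\qquad p=\ell\cdot(\hat x-z\theta).$$
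The eigenvalues of $B$, along $p$ and orthogonal to $p$, are
$$b_{\vartheta\vartheta}=-f'(u)\frac z{\sigma_u},\qquad b_\vartheta\cot\vartheta=-\frac{f(u)}u\cdot\frac z{\sigma/u}.\tag{14}$$

Fix $\theta$, and put $\mathbf u=(u/\sigma)(\hat x-z\theta)$ and $h=\operatorname{sgn}(z)\sqrt{r^2-u^2}$. The map $x\mapsto\mathbf u+h\theta$ is a diffeomorphism of $\mathbb R^n$. Indeed, it reparametrizes the polar angle on each sphere, regularly at the poles, and it is the identity where $r\le1$ or $\sigma\ge\frac12$. Moreover $|\mathbf u|=u$, and $p=f(u)\mathbf u/u$ depends diffeomorphically on $\mathbf u$. So $(p,h)$ are global coordinates.

Let a dot denote $\partial_h$ at fixed $p$. Then $\dot r=h/r$ has the sign of $z$. From $z^2=1-\sigma^2$ and $\sigma\sigma_r\le0$ we get $\dot z\ge0$. Near $z=0$ we have $z=h/r$, so $\dot z>0$ there. It follows that
$$\dot b=b_r\dot r+\ell\dot z>0.$$
Both $\sigma_u$ and its average $\sigma/u$ are positive with negative $r$-derivative. So (14) gives $\dot B<0$. At the origin, $\dot b=f'(0)$ and $\dot B=-f'(0)I$. This proves (E1) and (E2). Condition (E3) holds at the origin, hence everywhere by continuity.

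When $u\le r/2$, (12) gives $|b|\ge f(r/2)$. Hence $b\to\pm\infty$ as $h\to\pm\infty$, and $J$ is bijective. Finally, $d_xb$ has radial part $\pm H\,dr$ and an angular part of length $f(u)$ in an arbitrary direction. So (13) follows from (1). $\square$

Let $F_f$ be the metric given by the profile $\sigma=u/r$. For this metric,
$$H=H_0(r,u)=\int_u^r\frac{y\,df(y)}{r\sqrt{r^2-y^2}},\qquad d(0,x)=T_0(r):=\int_0^r\arccos(u/r)\,df(u).\tag{15}$$
To see the second formula, note that $T_0'=H_0(r,0)$. So $F_f(v)\ge|dT_0(v)|$, with equality for radial $v$. Since $T_0\ge f(r/2)$, the metric $F_f$ is complete.

We need two examples.

- If $f(u)=u$, then $b=\langle x,\theta\rangle$ and $F_f$ is Euclidean.
- Suppose $f(u)=u/\sqrt{1+u^2}$ on $[0,R]$. For $r\le R$, integration gives
$$H_0=\frac{\sqrt{r^2-u^2}}{r(1+r^2)\sqrt{1+u^2}},\qquad(1+r^2)^2H_0^2+\frac{f(u)^2}{f(r)^2}=1.$$
So on $\{r\le R\}$ we have $F_f^2=(1+r^2)^{-2}dr^2+f(r)^2|d\hat x|^2$. This is the cap of radius $\arctan R$ in the unit sphere.

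**Theorem 5.** *For every $f\in\mathcal F$ and $0<\varepsilon<1$, there is a complete reversible metric $\tilde F$ on $\mathbb R^n$ with $\mathbf K<-1$ and $|\tilde F-F_f|\le\varepsilon F_f$.*

Taking $f(u)=u$ gives Theorem A(a).

*Proof.* By Theorem 3(I), it suffices to find, for each $\varepsilon<1/4$, a profile for which $b$ is tame and $|F-F_f|\le C\varepsilon F_f$, with $C$ depending only on $f$. Completeness of $\tilde F$ then follows from that of $F_f$.

*The profile.* Fix a smooth convex $\Psi$ with $\Psi=1$ on $(-\infty,\frac12]$ and $\Psi(y)=y$ on $[\frac32,\infty)$. For $y\ge0$, the numbers $\Psi'$ and $\Psi-y\Psi'$ lie in $[0,1]$ and are not both zero. For a function $\mu(r)\in[0,1]$, put
$$\nu=\frac\varepsilon8(1+\mu),\qquad y=r\nu\,\frac{\arctan u}u,\qquad\sigma=\frac ur\Psi(y).$$
Then $\sigma=u/r$ if $r\le1$ or $|u|\ge\varepsilon r$. Direct differentiation gives
$$\sigma_u=\frac{\Psi-y\Psi'}r+\frac{\nu\Psi'}{1+u^2}>0,$$
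$$\sigma_{ur}=-\frac{\Psi-y\Psi'}{r^2}+\frac{\nu'\Psi'}{1+u^2}-\nu\,\Psi''y_r\Big(\frac{\arctan u}u-\frac1{1+u^2}\Big).$$
The last bracket is nonnegative. So $\sigma$ is a profile provided
$$-1\le r\mu'<0,\tag{16}$$
because then $\nu'<0$ and $y_r\ge0$.

*Choice of $\mu$.* First treat $\mu\in[0,1]$ as an independent parameter, and put
$$T(r,\mu)=\int_0^{\pi/2}f\big(u(r,\sin\vartheta)\big)\,d\vartheta=\int_0^r\arccos\sigma\;df.$$
For $u\ge0$ we have $0\le-\sigma_r\le u/r^2$ and $0\le\sigma_\mu\le\varepsilon/4$. Also $\sigma_\mu=0$ for $u\ge\varepsilon r$, while $\sigma\le\varepsilon$ for $u\le\varepsilon r$. It follows that
$$T\ge f(r/2),\qquad0<T_r\le2(2+r)^k,\qquad0\le-T_\mu\le f(\varepsilon r)\le T.$$
For $0<\mu_0\le\frac12$, the map $\mu\mapsto\mu_0e^{-2T(r,\mu)}$ is therefore a contraction of $[0,1]$ with constant at most $\frac12$. Its fixed point $\mu(r)>0$ is smooth, tends to zero as $r\to\infty$, and satisfies
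$$\mu'=-\frac{2\mu T_r}{1+2\mu T_\mu}<0,\qquad r|\mu'|\le8\mu_0\,r(2+r)^ke^{-2f(r/2)}.$$
Since $f$ grows at least like a power, (16) holds when $\mu_0$ is small.

*Tameness.* Let $p$, and hence $u$, stay bounded, and let $h\to+\infty$. Eventually $y\ge\frac32$, so $\sigma=\nu\arctan u$. Then $b=T(r,\mu(r))-\Phi(u,\mu)$, where
$$\Phi(u,\mu)=\int_0^uf(u')\,\partial_{u'}\arcsin(\nu\arctan u')\,du'$$
is smooth, including at $\mu=0$, and even in $u$. By the choice of $\mu$,
$$\frac{1-s}{1+s}=e^{-2b}=\frac\mu{\mu_0}\,e^{2\Phi(u,\mu)}.$$
So $(\theta,\mathbf u,\mu)$ are smooth coordinates on $Z$ near $s=1$. That boundary is $\{\mu=0\}$, and $\partial s/\partial\mu<0$ along it.

The two eigenvalues (14) are smooth in $(u^2,\mu)$ and agree at $u=0$. So $B$ is smooth in these coordinates. As $\mu$ increases, $z>0$ does not increase, while $\sigma_u$ and $\sigma/u$ have positive derivative. Hence $\partial_\mu B>0$ at $\mu=0$, that is, $\Gamma>0$ at $s=1$. The end $s=-1$ follows by oddness.

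*Closeness.* For $u\ge\varepsilon r$ we have $H=H_0$. For $0\le u\le\varepsilon r$ we have $0\le-\sigma_r\le\varepsilon/r$, because $-\sigma_r$ increases with $u$. In this range,
$$|H-H_0|\le\frac{2\varepsilon f(r)}r,\qquad H_0\ge\frac{f(r)-f(r/2)}{2r}\ge\frac{(1-2^{-c})f(r)}{2r}.$$
Thus $|H-H_0|\le C\varepsilon H_0$ everywhere, and (13) finishes the proof. $\square$

## 5. The sharp inequalities

### Proof of Theorem B(a)

All geodesics minimize, by the Cartan–Hadamard theorem. Let $\gamma$ be a unit-speed geodesic missing $o$, and put $d(t)=d_o(\gamma(t))$. Then $d$ is 1-Lipschitz and $d(t)+d(t')\ge|t-t'|$. So the intervals $[t-d(t),t+d(t)]$ meet pairwise, and therefore have a common point $t_0$. For $0\le q<1$ it follows that
$$\Big|\int_{t_0}^td^{-q}\Big|\le\int_0^{d(t)}(d(t)-y)^{-q}\,dy=\frac{d(t)^{1-q}}{1-q}.$$
Integration by parts along $\gamma$ gives
$$(1-q)\int_\gamma|\varphi|^ad_o^{-q}\,dt\le a\int_\gamma|\varphi|^{a-1}d_o^{1-q}F^*(d\varphi)\,dt.$$

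The geodesic flow on the unit sphere bundle is free and proper, and it preserves the Liouville measure. So this measure decomposes as $d\gamma\,dt$ over the space of geodesics. Its projection to $M$ is a constant multiple of $\mathfrak m$. Integrating over $\gamma$ yields
$$(1-q)\int|\varphi|^ad_o^{-q}\,d\mathfrak m\le a\int|\varphi|^{a-1}d_o^{1-q}F^*(d\varphi)\,d\mathfrak m.$$
The Cauchy–Schwarz inequality completes the proof. $\square$

### Proof of Theorem B(b)

A $(1+\varepsilon)$-bi-Lipschitz change of metric alters all the quotients by factors tending to one as $\varepsilon\to0$, uniformly in the stated exponents. By Theorem 5, it suffices to find one $f\in\mathcal F$ for which $F_f$ has the stated properties with $\varepsilon=0$. We choose $f$ so that volume grows linearly over long ranges of distances.

Let $I_k=[k!,\,k!(1+k^{-3})]$ for $k\ge2$. Take $f(r)=r\Lambda(r)$, where $\Lambda$ is smooth, even, equal to $1$ near $0$, and nondecreasing on $[0,\infty)$. Let $\Lambda$ be constant between the intervals $I_k$, and let it increase by the factor $k^2$ across $I_k$ along a rescaled copy of a fixed smooth step. Then $rf'\ge f$, and $f'\le Ck^3(k!)^2$ on $[k!,(k+1)!]$. So $f\in\mathcal F$.

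By (13), the dual unit ball at radius $r$, in polar coordinates, has volume proportional to
$$\int_0^rH_0\,d(f^{n-1})=\int_0^rf^{n-1}(-\partial_uH_0)\,du.$$
Also $T_0'=\int_0^r(-\partial_uH_0)\,du$. So the distance from the origin pushes $\mathfrak m$ forward to a constant multiple of $\mathcal A\,dT_0$. Here $\mathcal A$ is the mean of $f^{n-1}$ on $[0,r]$ with respect to the weight
$$u\,(r^2-u^2)^{-1/2}\,df(u).$$

Put $N=f(\max I_k)$, and let $r=k!(1+t)$ with $k^{-2}\le t\le k^{-1}$. The following estimates hold uniformly in $t$ as $k\to\infty$.

- The interval $I_k$ has $df$-mass $\sim N$. On it, $\arccos(u/r)\sim\sqrt{2t}$ and $u/\sqrt{r^2-u^2}\sim1/\sqrt{2t}$.
- The part of $[0,r]$ to the left of $I_k$ has $df$-mass at most $N/k^2$, and weight $O(Nk^{-2}/\sqrt t)$.
- The part to the right has $f'\le N/k!$. Its $df$-mass is at most $Nt$, and its weight is $O(N\sqrt t)$.

So $I_k$ dominates both (15) and the weighted mean, and
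$$T_0\sim N\sqrt{2t},\qquad\mathcal A\sim N^{n-1}/n.$$
Moreover, $\mathcal A\le(2N)^{n-1}$ for all $r\le k!(1+k^{-1})$.

Use the rescaled distance $y=T_0/(Nk^{-3/4})$, and put $\mathcal A_k(y)=n\mathcal A/N^{n-1}$. The range of $t$ above corresponds asymptotically to $\sqrt2\,k^{-1/4}\le y\le\sqrt2\,k^{1/4}$. Hence $\mathcal A_k\to1$ pointwise on $(0,\infty)$, and boundedly on bounded intervals.

Our quotients are invariant under rescaling of distance and of measure. Test them on radial functions $U(y)$, with $U$ Lipschitz and compactly supported in $[0,\infty)$. This is allowed by smoothing. The quotients become the corresponding quotients on the half-line with measure $\mathcal A_k\,dy$.

*The case $q<1$.* By dominated convergence, $\mathcal C_{a,q}$ is at most the unweighted half-line quotient of any such $U$. Let $U$ solve $U'=-y^{1-q}U^{a-1}$ with $U(0)=1$. It decays faster than any power if $a=2$, and like $y^{-(2-q)/(a-2)}$ if $a>2$. Integration by parts gives
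$$\int_0^\infty U'^2=\int_0^\infty U^{2a-2}y^{2-2q}=\frac{1-q}a\int_0^\infty U^ay^{-q}<\infty.$$
Testing with $(U-\delta)_+$ and letting $\delta\to0$ gives $\mathcal C_{a,q}\le(1-q)^2/a^2$.

*The case $1\le q<2$.* Take $U=(1-y)_+$, and put $E_k=\int U^ay^{-q}\mathcal A_k\,dy$. This is finite because $q<n$, and it tends to infinity by Fatou's lemma. The Dirichlet integrals are bounded, and $U^{2a-2}y^{2-2q}\le U^ay^{-q}$. So the quotient is $O(1/E_k)$ and tends to zero.

*Hardy.* For the same $U$, the integrals $\int|U'|^a\mathcal A_k\,dy$ are bounded, while $\int U^ay^{-a}\mathcal A_k\,dy\to\infty$ for every $a\ge1$. $\square$

### Proof of Theorem C

(a) Choose $f\in\mathcal F$ equal to $u/\sqrt{1+u^2}$ on $[0,R]$, with $f'=1$ for large $u$. By Theorem 5, there are complete reversible metrics with $\mathbf K<-1$ that are uniformly as close as we like, on $\{r\le R\}$, to the round cap of radius $\arctan R$. All the volumes and areas in question are continuous under such approximation, and they agree with the usual ones for Riemannian metrics. Now let $R\to\infty$. The hemisphere has the same boundary area as the Euclidean unit ball and strictly larger volume, so its ratio is smaller.

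(b) Let $d\gamma$ be the symplectic measure on oriented geodesics. The formulas of Blaschke and Santaló for reversible Finsler surfaces (see [AB, CS]) state that
$$\mathrm{length}(c)=\frac14\int\#(\gamma\cap c)\,d\gamma,\qquad2\pi\,\mathfrak m(\Omega)=\int\mathrm{length}(\gamma\cap\Omega)\,d\gamma.$$
Put $L=\mathrm{length}(\partial\Omega)$. A geodesic meeting $\Omega$ meets $\partial\Omega$ at least twice, so these geodesics have measure at most $2L$. Geodesics with different images meet at most once. Hence
$$2\pi\,\mathfrak m(\Omega)=\frac14\iint\#(\gamma\cap\gamma'\cap\Omega)\,d\gamma\,d\gamma'\le L^2.$$
The round hemisphere has $L=\mathfrak m=2\pi$, so (a) shows that the constant is sharp. $\square$
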